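\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Sub-Riemannian spaces of constant curvature]{An Elementary Classification of Sub-Riemannian Spaces of Constant Curvature}
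\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseevsky, Medvedev and Slov\'ak classified the sub-Rie\-mann\-ian spaces of constant curvature with a maximally symmetric contact symbol or a free 2-step symbol. We prove their classification using the Jacobi identity and a few elements of the isotropy group, without cohomology or highest weight theory. In rank three the argument gives all the models explicitly: their Lie algebras are $\so(3)\ot\R[t]/(t^3-ct-b)$.
\end{abstract}

\maketitle

\section{Introduction}

The orthonormal frame bundle of a Riemannian space form is locally a Lie group. The Lie algebra of this group is determined by the double brackets $[[u,v],w]$ of horizontal vectors, and rotational symmetry leaves only one free constant in them. We show that the sub-Riemannian spaces of constant curvature considered in \cite{AMS} can be classified in the same way.

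These spaces, and close relatives, have been reached by several routes.
\begin{itemize}
\item Alekseevsky, Medvedev and Slov\'ak \cite{AMS} compute the space of harmonic curvatures from the cohomology of an underlying parabolic geometry, and find its invariants by decomposing tensor products of representations. The resulting classification \cite[Theorems 9 and 10]{AMS} gives their paper its title and is the result proved here.
\item Grong \cite{Gr} obtains the free 2-step models using invariant partial connections and representations of $O(n)$. He assumes that \emph{every} linear isometry between horizontal spaces extends to an isometry. This stronger hypothesis excludes the contact spaces of dimension above three and the second parameter in rank three.
\item The contact models occur in Tanno's work on almost contact metric manifolds \cite{Ta} and among the sub-Riemannian symmetric spaces \cite{FG}; see also \cite{Ki}. A recent treatment by invariant tensors and trans-Sasakian geometry is \cite{MP}.
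\item In Lorentzian signature, the symmetry algebra of the flat free model is known as the Maxwell algebra. Gomis, Kamimura and Lukierski \cite{GKL} found its deformations by a cohomological, partly computer-assisted, calculation. They obtained the second parameter in rank three and the discriminant curve of Remark~\ref{R:disc} below.
\end{itemize}

Let us fix the setting. A sub-Riemannian manifold $M$ with a 2-step distribution $D$ has \emph{constant metric symbol} $\g_-=\g_{-2}\op V$, where $V=\g_{-1}$ is Euclidean, if at each $x\in M$ there is an isomorphism of graded Lie algebras
\[ f\colon\g_-\to\gr T_xM=(T_xM/D_x)\op D_x \]
which is isometric on $V$. Such maps are called \emph{frames}, and they form a principal bundle $\pi\colon\G\to M$. Let $G_0$ be the identity component of its structure group, $\g_0$ the Lie algebra of $G_0$, and $[\,,]_0$ the bracket of the semidirect sum $\g=\g_-\op\g_0$. Two symbols concern us:
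\begin{itemize}
\item the \emph{maximally symmetric contact} symbol, where $V=\C^n$, $n\ge1$, has complex structure $J$, and $\g_{-2}=\R z$, $[u,v]_0=\langle Ju,v\rangle z$, $G_0=U(n)$;
\item the \emph{free 2-step} symbol of rank $n\ge3$, where $V=\R^n$, $\g_{-2}=\Lambda^2V$, $[u,v]_0=u\wedge v$, $G_0=SO(n)$.
\end{itemize}
The inner product $\langle\,,\rangle$ is always real.

Section~\ref{S:models} recalls the normal Cartan connection and turns the problem into one about Lie algebras. Sections~\ref{S:contact} and~\ref{S:free} solve the algebraic problem for the two symbols. Section~\ref{S:spaces} identifies the spaces, in Theorems~\ref{T:contact} and~\ref{T:free}. Apart from basic Lie theory and linear algebra, we need only Morimoto's theorem, without which the curvature is not defined. The cohomological results of \cite{AMS} also concern non-constant curvature; we neither use nor reprove them.

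The individual tools are not new. The passage from constant curvature to a Lie algebra is due to Cartan, and testing an invariant tensor by sign changes is folklore. Section~\ref{S:contact} uses the element $-1\in U(n)$, Schur's lemma and the polarization of a K\"ahler curvature tensor \cite[Chapter IX, Proposition 7.1]{KN}, all of which also appear in \cite{MP}. Describing a Lie algebra by a product on the multiplicity space of a three-dimensional simple subalgebra is an idea of Tits \cite{Ti}, and similar descriptions of the Maxwell algebra are familiar in physics, see e.g.\ \cite{SR}. The saving comes from applying these tools directly to the brackets of horizontal vectors, so that the space of all curvatures never has to be described.

\section{Normal Cartan connections and algebraic models}\label{S:models}

For a Cartan connection $\om\colon T\G\to\g$ and $X\in\g$, put $\tilde X=\om^{-1}(X)$. The \emph{curvature function} is
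\begin{equation}\label{E:kappa}
\kappa(X,Y)=[X,Y]_0-\om([\tilde X,\tilde Y]),\qquad X,Y\in\g.
\end{equation}
It vanishes for $X\in\g_0$, because $\om$ is equivariant.

\begin{thm*}[{Morimoto \cite[Theorem 1]{Mo}}]
The frame bundle of a sub-Rie\-mann\-ian manifold with constant metric symbol has exactly one Cartan connection $\om$ which induces the frames, in the sense that
\[ \pi_*\tilde v_f=f(v)\quad(v\in V),\qquad \pi_*\tilde w_f+D=f(w)\quad(w\in\g_{-2}), \]
and which is normal, $\partial^*\kappa=0$. It is preserved by all local isometries.
\end{thm*}

Here $\partial^*$ is the metric adjoint of the Lie algebra differential. The form of this condition will play no role. We say that $M$ has \emph{constant curvature} if $\kappa$ is locally constant on $\G$. This amounts to working with the connected groups $U(n)$ and $SO(n)$, as is done in the classification in \cite{AMS}. We call $M$ \emph{flat} if $\kappa=0$.

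\begin{dfn}
A \emph{model} is a Lie algebra $\gs$ containing $V\op\g_0$ as a subspace, such that the inclusion extends to a linear identification $\g=\gs$ with
\begin{align}
[B,X]&=[B,X]_0 &&\text{for } B\in\g_0,\ X\in\g,\tag{M1}\label{M1}\\
[u,v]&\equiv[u,v]_0 \pmod{V\op\g_0} &&\text{for } u,v\in V.\tag{M2}\label{M2}
\end{align}
An \emph{isomorphism of models} is a Lie algebra isomorphism which preserves $\g_0$ and $V\op\g_0$ and induces an isometry of $V=(V\op\g_0)/\g_0$.
\end{dfn}

By \eqref{M1}, the standard action of $\g_0$ on $\g$ is by derivations of $\gs$. Hence the connected group $G_0$ acts on every model by automorphisms.

Let $S$ be a Lie group with Lie algebra $\gs$, and $K$ the local subgroup with Lie algebra $\g_0$. The Euclidean space $V$ defines an invariant sub-Riemannian structure on the local quotient $S/K$. Its germ at the origin $o$ is denoted by $M(\gs)$, and isomorphic models give isometric germs. For example, $M(\g)$ is the Carnot group of $\g_-$. It is flat, since its normal connection is a Maurer--Cartan form.

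\begin{lem}\label{L:models}
The assignment $\gs\mapsto M(\gs)$ is a bijection from isomorphism classes of models to isometry classes of germs of constant curvature spaces with symbol $\g_-$.
\end{lem}

\begin{proof}
Let $M$ have constant curvature and let $f$ be a frame at $x$. By \eqref{E:kappa}, the fields $\tilde X$ near $f$ form a Lie algebra $\gs_f$ with bracket $[\,,]_0-\kappa$, and \eqref{M1} holds. The bracket of two sections of $\pi_*^{-1}D$, taken modulo $\pi_*^{-1}D$, is the pull-back of the bracket of $\gr TM$. Since $f$ preserves brackets, \eqref{M2} follows. By Lie's theorem, a neighbourhood of $f$ can be identified with an open set in a Lie group so that the $\tilde X$ are the left-invariant fields. Those with $X\in\g_0$ span the vertical bundle, and those with $X\in V$ project isometrically onto $D$. Thus the germ of $M$ at $x$ is $M(\gs_f)$. Moreover, $\gs_f$ is unchanged when $f$ is moved by an isometry.

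Conversely, let $\gs$ be a model. By \eqref{M2}, the symbol of $M(\gs)$ is $\g_-$. For any frame $f$ at $o$, the orbit map $s\mapsto sf$ from $S$ to $\G$ is a diffeomorphism near the identity. Indeed, $S$ is transitive on the base, and by \eqref{M1} its isotropy algebra acts on $\gr T_oM$ as $\g_0$. Since $S$ preserves $\om$, the function $\kappa$ is constant near $f$, and the fields $\tilde X$ pull back to the left-invariant fields of $S$. So $M(\gs)$ has constant curvature and $\gs_f\cong\gs$. This is an isomorphism of models because the orbit map commutes with the projections to the base. The two constructions are therefore mutually inverse.
\end{proof}

\section{Contact models}\label{S:contact}

Let $\gs$ be a model with the maximally symmetric contact symbol. The automorphism $-1\in U(n)$ acts as $-1$ on $V$ and as $+1$ on $\R z\op\g_0$. Therefore
\[ [V,V]\subset\R z\op\g_0,\qquad [z,V]\subset V. \]
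As $U(n)$ is transitive on unit vectors, the number $c$ defined by
\begin{equation}\label{E:c}
4c=\langle[[u,Ju],u],Ju\rangle,\qquad u\in V,\ |u|=1,
\end{equation}
does not depend on $u$.

\begin{prop}\label{P:contact}
The model $\gs$ is determined up to isomorphism by $c$.
\end{prop}

\begin{proof}
The operator $\ad z|_V$ commutes with $U(n)$, so it equals $\alpha+\beta J$ with $\alpha,\beta\in\R$. Since $J$ is central in $\g_0$, we may replace $z$ by $z-\beta J$ and assume $\beta=0$. The derivation $\ad z$ then acts as $\alpha$ on $V$, hence as $2\alpha$ on $[V,V]\ne0$. But it kills $\R z\op\g_0\supset[V,V]$. So $\alpha=0$ and $z$ is central. The only bracket still unknown is
\[ [u,v]=\langle Ju,v\rangle z+R(u,v),\qquad R(u,v)\in\gu(n). \]
The Jacobi identity on $V$ is the first Bianchi identity for $R$. Thus $R$ is a K\"ahler curvature tensor, and \eqref{E:c} prescribes its holomorphic sectional curvature.

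We recall the classical reason why this determines $R$. Extend the form $\rho=\langle R(\cdot,\cdot)\,\cdot\,,\cdot\rangle$ complex multilinearly to $V^{1,0}\op V^{0,1}$. Like every algebraic curvature tensor, it is symmetric under exchange of its two pairs of arguments. Since $R$ has values in $\gu(n)$, the form $\rho$ has type $(1,1)$ in the second pair, and hence also in the first. By the Bianchi identity, $\rho(x,\bar y,x',\bar y')$ is then symmetric in $x,x'\in V^{1,0}$ and in $y,y'\in V^{1,0}$. It is therefore recovered by polarization from $\rho(x,\bar x,x,\bar x)$, which equals $-16c|u|^4$ for $x=u-iJu$.
\end{proof}

\section{Free 2-step models}\label{S:free}

Now let $\gs$ be a model with the free symbol of rank $n$, and let $e_1,\dots,e_n$ be the standard basis of $V$. By \eqref{M2}, the map $u\wedge v\mapsto[u,v]$ is injective on $\Lambda^2V$, and
\[ \gs=[V,V]\op V\op\so(n). \]
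We shall use the \emph{sign changes} $\diag(\eps_1,\dots,\eps_n)\in SO(n)$, $\eps_i=\pm1$. They multiply $e_i$ by $\eps_i$. For $i<j$, they multiply both $[e_i,e_j]$ and $E_{ij}-E_{ji}\in\so(n)$ by $\eps_i\eps_j$. These vectors together form a basis of $\gs$.

\subsection{Rank at least four}

\begin{prop}\label{P:free}
If $n\ge4$, there is $c\in\R$ such that
\begin{equation}\label{E:triple}
[[u,v],w]=c\bigl(\langle u,w\rangle v-\langle v,w\rangle u\bigr),\qquad u,v,w\in V.
\end{equation}
The model $\gs$ is determined up to isomorphism by $c$.
\end{prop}

\begin{proof}
A sign change multiplies $[[e_1,e_2],e_1]$ by $\eps_2$. As $n\ge4$, no product of one, two or three distinct signs is identically $1$: change one sign in the product and one outside it. So $e_2$ is the only basis vector with the character $\eps_2$, and $[[e_1,e_2],e_1]=ce_2$ for some $c$.

Since $SO(n)$ is transitive on orthonormal pairs, $[[u,v],u]=cv$ for every such pair. Hence \eqref{E:triple} holds whenever $w=u$. The difference of its two sides thus vanishes for $w=u$ and for $v=u$, so it is alternating. Its cyclic sum is zero by the Jacobi identity, so the difference is zero.

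Formula \eqref{E:triple} gives the derivation $\ad[u,v]$ on $V$, and hence on $[V,V]$. Together with \eqref{M1}, this fixes all the brackets.
\end{proof}

\subsection{Rank three}

For $c,b\in\R$ let $A_{c,b}=\R[t]/(t^3-ct-b)$, and let $\gs_{c,b}=\R^3\ot A_{c,b}$ be the Lie algebra with bracket
\begin{equation}\label{E:current}
[x\ot p,\,y\ot q]=(x\times y)\ot pq.
\end{equation}
It is a model, with $\g_0=\R^3\ot1$, $V=\R^3\ot t$ and $\g_{-2}=\R^3\ot t^2$.

\begin{prop}\label{P:three}
Every free model of rank $3$ is isomorphic to some $\gs_{c,b}$. The models $\gs_{c,b}$ and $\gs_{c',b'}$ are isomorphic if and only if $c'=c$ and $b'=\pm b$.
\end{prop}

\begin{proof}
The $SO(3)$-modules $\so(3)$, $V$ and $\Lambda^2V$ are all isomorphic to $\R^3$. So $\gs=\R^3\ot A$ for a three-dimensional space $A$ with trivial action. Denote by $1,t\in A$ the elements for which $x\ot1$ is the operator $x\times\cdot\in\so(3)$ and $x\ot t$ is the vector $x\in V$.

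An equivariant bilinear map $F\colon\R^3\times\R^3\to\R^3$ is a multiple of the cross product. Indeed, sign changes give $F(e_1,e_1)=0$ and $F(e_1,e_2)\in\R e_3$, and $SO(3)$ is transitive on orthonormal pairs. Hence the bracket of $\gs$ has the form \eqref{E:current} for some bilinear product on $A$. This product is commutative because the bracket is skew. The Jacobi identity for $e_1\ot p$, $e_2\ot q$, $e_1\ot r$ reads
\[ e_2\ot\bigl((pq)r-(qr)p\bigr)=0, \]
so the product is associative. By \eqref{M1} the element $1$ is a unit, and by \eqref{M2} the elements $1,t,t^2$ form a basis. Thus $A$ is the quotient of $\R[t]$ by a monic cubic. Replacing $t$ by $t+\lambda$, $\lambda\in\R$, changes neither $V\op\g_0$ nor the metric on $(V\op\g_0)/\g_0$, and a suitable $\lambda$ removes the quadratic term of the cubic. This proves the first claim.

An isomorphism $\gs_{c,b}\to\gs_{c',b'}$ restricts to an automorphism of $\g_0=(\R^3,\times)$, that is, to a rotation. After composing with an element of $G_0$, we may assume that it is the identity on $\g_0$. It then commutes with $SO(3)$, so it equals $\id\ot\varphi$ for an isomorphism $\varphi$ of unital algebras. The conditions on $V\op\g_0$ and on the metric say that $\varphi(t)=\pm t+\lambda$. Multiplication by $t$ is traceless in both algebras, so $\lambda=0$ and $(c',b')=(c,\pm b)$. Conversely, $t\mapsto-t$ gives $\gs_{c,b}\cong\gs_{c,-b}$.
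\end{proof}

\section{Spaces of constant curvature}\label{S:spaces}

In Propositions~\ref{P:contact} and~\ref{P:free}, the value $c=0$ is taken by the flat model $\g$. One family of matrices realizes the other values in both cases. For $c\neq0$, let $L_c$ be the identity component of the group of linear isometries of the form
\[ h_c=c^{-1}|x_0|^2+|x_1|^2+\dots+|x_n|^2 \]
on $\C^{n+1}$ or on $\R^{n+1}$. Its Lie algebra $\gl_c$ is spanned by the block matrices
\[ X_v=\begin{pmatrix}0&-cv^*\\ v&0\end{pmatrix},\quad v\in V,\qquad\text{and}\qquad \diag(a,B),\quad \bar a=-a,\ B^*=-B. \]
Matrix multiplication gives
\begin{equation}\label{E:matrices}
\begin{aligned}
{}[X_u,X_v]&=c\,\diag(v^*u-u^*v,\ vu^*-uv^*),\\
[\diag(a,B),X_w]&=X_{Bw-aw}.
\end{aligned}
\end{equation}
We identify $v$ with $X_v$.

\begin{thm}\label{T:contact}
Let $M^{2n+1}$, $n\ge1$, be a non-flat space of constant curvature with the maximally symmetric contact symbol. After a constant rescaling of the metric, $M$ is locally isometric to the unit sphere in $\C^{n+1}$ or to the pseudo-sphere
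\[ -|x_0|^2+|x_1|^2+\dots+|x_n|^2=-1 \]
in $\C^{1,n}$, equipped with the maximal complex tangent distribution and the metric induced on it. Both of these spaces have constant curvature.
\end{thm}

\begin{proof}
Take the complex algebra $\gl_c$, with $\g_0=\{\diag(0,B)\}$ and $z=-2ic\,I_{n+1}$. By \eqref{E:matrices}, this is a model. For $|u|=1$ we have
\[ [X_u,X_{iu}]=2ic\,\diag(-1,uu^*),\qquad [[X_u,X_{iu}],X_u]=4c\,X_{iu}, \]
so its constant in \eqref{E:c} is $c$. By Lemma~\ref{L:models} and Proposition~\ref{P:contact}, each $M(\gl_c)$ has constant curvature, and $M$ is locally one of them.

The orbit of $(1,0,\dots,0)$ under $L_c$ is the hypersurface $h_c=1/c$, and the stabilizer is $U(n)$. The matrix $X_v$ sends this point to $(0,v)$, so $V$ is mapped isometrically onto the maximal complex tangent subspace. Up to the scale $|c|^{-1/2}$, the hypersurface is the sphere if $c>0$ and the pseudo-sphere if $c<0$.
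\end{proof}

\begin{thm}\label{T:free}
Let $M$ be a non-flat space of constant curvature with the free 2-step symbol of rank $n\ge4$. After a constant rescaling of the metric, $M$ is locally isometric to $SO(n+1)$ or to $SO(1,n)$, equipped with the left-invariant structure in which the horizontal vectors are
\[ \begin{pmatrix}0&\mp v^t\\ v&0\end{pmatrix},\qquad v\in\R^n, \]
and have length $|v|$. Both of these spaces have constant curvature.

In rank $3$, the germs of constant curvature spaces form the two-parameter family $M(\gs_{c,b})$, $c\in\R$, $b\ge0$, in which each isometry class occurs once. The flat one is $M(\gs_{0,0})$.
\end{thm}

\begin{proof}
Take the real group $L_c$, and let $SO(n)$ act on it by conjugation through the lower right block. By \eqref{E:matrices}, the Lie algebra $\gl_c\rtimes\so(n)$ is a model, with $u\wedge v$ identified with $[X_u,X_v]$, and it satisfies \eqref{E:triple}. The corresponding space is $(L_c\rtimes SO(n))/SO(n)=L_c$, with the left-invariant structure given by the $X_v$. Conjugation by $\diag(|c|^{-1/2},I_n)$ takes $X_v$ to $|c|^{1/2}$ times the matrix in the statement, the upper sign corresponding to $c>0$. Lemma~\ref{L:models} and Proposition~\ref{P:free} now give the first part. The second part follows from Lemma~\ref{L:models} and Proposition~\ref{P:three}, since $\gs_{0,0}=\g$.
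\end{proof}

\begin{rem}
The rescaling, which is implicit in \cite[Theorem 10]{AMS}, cannot be omitted. For $n\ge4$, sign changes show that $V$ is the only invariant complement to $\g_0$ in $V\op\g_0$. An isomorphism of models therefore restricts to an isometry of $V$ and preserves $c$.
\end{rem}

\begin{rem}\label{R:disc}
The structure of $\gs_{c,b}$ can be read off from the roots of $t^3-ct-b$ by the Chinese remainder theorem. If $4c^3>27b^2$, then $A_{c,b}\cong\R\op\R\op\R$ and $\gs_{c,b}$ is a sum of three copies of $\so(3)$. If $4c^3<27b^2$, then $A_{c,b}\cong\R\op\C$ and $\gs_{c,b}\cong\so(3)\op\so(3,\C)$. If $4c^3=27b^2\ne0$, then $A_{c,b}\cong\R\op\R[s]/(s^2)$ and $\gs_{c,b}\cong\so(3)\op(\so(3)\ltimes\R^3)$. The two branches of this curve are the two exceptional lines with a six-dimensional Levi factor mentioned after Theorem~10 in \cite{AMS}.
\end{rem}

\end{document}
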